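\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\reals}{\mathbb{R}}

\title{Existence and Complexity of Optimal Matchings in the Square Root Velocity Framework}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Srivastava et al \cite{SKJJ} compare two absolutely continuous curves $f_1,f_2:[0,1]\to\reals^N$ by passing to their {\it square root velocity functions} (SRVFs) $q_i=f_i'/\sqrt{|f_i'|}$ and minimizing the $L^2$ distance over reparametrizations. A pair of reparametrizations attaining the minimum is an {\it optimal matching}. One would like to know when it exists and how quickly it can be found.

Lahiri, Robinson and Klassen \cite{LRK} proved that it exists whenever one of the curves is piecewise linear (PL). Their main theorem concerns two PL curves, with $m$ and $n$ pieces. It says that some optimal matching, drawn as a path through an $m\times n$ grid, is a chain of ``P-segments'' and ``N-segments''. A P-segment is determined by its first vertex and its first slope. The theorem confines this slope to an interval, and the resulting algorithm searches that interval at every vertex. No bound on its running time is given.

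We have two aims. The first is to replace this local description by a global one, which selects a single slope at each vertex and can be computed at nearly the cost of reading the grid. The second is to remove the regularity hypotheses from the existence theorem where that is possible.

Bauer et al \cite{BCKKNP} extended the algorithm of \cite{LRK} to a two-parameter family of elastic metrics, and describe it as running in polynomial time. We know of no earlier exact algorithm with a bound close to $mn$. Dynamic programming over a fixed grid only approximates the optimum; it takes quadratic time with a restricted set of slopes and quartic time without the restriction (see Bernal et al \cite{BDH}). W\o ien and Grasmair \cite{WG} approximate the value function of the problem by solving a Hamilton--Jacobi--Bellman equation.

As for existence, Bruveris \cite{Bruveris} proved it for two $C^1$ curves, and \cite{BCKKNP} for two piecewise $C^1$ curves, building on Trouv\'e and Younes \cite{TY}. Bruveris also found two Lipschitz curves with no optimal matching, for each $N\geq2$. This left undecided the case $N=1$, which is the one used in functional data analysis. Grasmair \cite{Grasmair} observed that a relaxed problem always has a solution.

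Our algorithm borrows several ideas. The division of edges into windows, each served by one unfolded source, is due to Mitchell, Mount and Papadimitriou \cite{MMP}. Schreiber and Sharir \cite{SS} keep such sources implicitly in balanced trees, for shortest paths on convex polytopes. Piecewise functions are propagated through a grid of blocks, for versions of dynamic time warping, by Buchin, Nusser and Wong \cite{BNW} and, with lazy updates, by Boneh et al \cite{BGMW}. The special feature of our problem is that all the unfolding maps preserve the horizontal and vertical directions.

We prove the following.
\begin{itemize}
\item An exact optimal matching of two PL curves can be computed from their $m\times n$ matrix of weights in $O(mn\log(m+n))$ operations. The same computation gives the optimal value at every vertex of the grid (Theorem \ref{main}).
\item For $m=n$, every algorithm that computes this table of values from the weights needs $\Omega(n^2\log n)$ operations. So the bound is sharp, logarithm included (Theorem \ref{lower}).
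\item Any two absolutely continuous functions $[0,1]\to\reals$ have an optimal matching. For every $N$, a piecewise convex plane curve has an optimal matching with every absolutely continuous curve (Theorem \ref{exist}).
\item The last statement fails for a $C^\infty$ plane curve, and for every regular $C^3$ curve with nonzero torsion somewhere. A regular real analytic curve can be optimally matched with every curve if and only if it is planar (Theorem \ref{examples} and Corollary \ref{analytic}).
\end{itemize}

By an operation we mean an exact addition, subtraction, multiplication, division, square root or comparison of real numbers, or a memory access. We do not treat bit complexity or rounding errors. If only the distance between the two complete curves is wanted, we have just the obvious lower bound of $mn$, and do not know whether the logarithm is needed.

Section 2 fixes notation and recalls the relaxed problem. In Section 3 we prove the existence theorem. Section 4 introduces the objects needed for PL curves. The main theorem is stated in Section 5, where its structural part is proved, and the algorithm follows in Section 6. Section 7 contains the lower bound, and Section 8 the examples without optimal matchings.

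\section{Basic Facts on Matchings in $\reals^N$}

Let $I=[0,1]$, and let $\tilde\Gamma$ be the semigroup of nondecreasing absolutely continuous surjections $I\to I$. It acts on $L^2(I,\reals^N)$ by $q*\gamma=(q\circ\gamma)\sqrt{\gamma'}$, preserving inner products. The closure of $q\tilde\Gamma$ is denoted by $[q]$. If $q\neq0$ a.e., then $[q]=q\tilde\Gamma$ \cite[Section 4]{LRK}.

A {\it path} is an absolutely continuous curve $\gamma=(\gamma_1,\gamma_2)$ in $I\times I$ with nondecreasing components. It {\it crosses} a rectangle if it runs from the lower left corner to the upper right corner. A {\it matching} is a path that crosses $I\times I$. The {\it value} and the {\it relaxed value} of a path are
$$E(\gamma)=\int(q_1*\gamma_1)\cdot(q_2*\gamma_2),\qquad E^+(\gamma)=\int\big((q_1*\gamma_1)\cdot(q_2*\gamma_2)\big)^+ .$$
Neither depends on how the path is parametrized. Horizontal and vertical segments have value $0$. The distance between the two shapes is given by
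$$d([q_1],[q_2])^2=\|q_1\|^2+\|q_2\|^2-2\sup E,$$
the supremum being over all matchings. A matching is {\it optimal} if it attains this supremum.

The first lemma is known (see \cite{Bruveris,Grasmair}); we include a short proof.

\begin{lemma}\label{relax}
Among the paths crossing a given rectangle, $E^+$ attains its maximum, and $\max E^+=\sup E$.
\end{lemma}

\begin{proof}
Parametrized by $\gamma_1+\gamma_2$, these paths are $1$-Lipschitz in each component and form a compact set in the uniform topology. Suppose first that $q_1$ and $q_2$ are continuous, and put $w(s,t)=(q_1(s)\cdot q_2(t))^+$. Then
$$E^+(\gamma)=\inf_\lambda\ \frac12\int w(\gamma)\big(\lambda\gamma_1'+\gamma_2'/\lambda\big),$$
where $\lambda$ ranges over the positive continuous functions. One inequality is the inequality of arithmetic and geometric means. For the other, approximate $\sqrt{(\gamma_2'+\epsilon)/(\gamma_1'+\epsilon)}$ by continuous functions. Each integral on the right is continuous in $\gamma$, so $E^+$ is upper semicontinuous.

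Replacing $(q_1,q_2)$ by $(\tilde q_1,\tilde q_2)$ changes $E$ and $E^+$ by at most $\|q_1-\tilde q_1\|\|q_2\|+\|\tilde q_1\|\|q_2-\tilde q_2\|$, uniformly in $\gamma$. Hence $E^+$ is upper semicontinuous for all $q_1,q_2$, and has a maximum. By the same estimate, it suffices to prove $\max E^+=\sup E$ for step functions. For these, the part of a path inside a rectangle where $q_1(s)\cdot q_2(t)$ is a negative constant can be replaced by a horizontal and a vertical segment.
\end{proof}

\begin{lemma}\label{pair}
Let $S$ and $T$ be intervals, and let $\varphi\in L^2(S)$ and $\psi\in L^2(T)$ be nonnegative. The maximum of $\int(\varphi*\gamma_1)(\psi*\gamma_2)$ over paths crossing $S\times T$ is $\|\varphi\|\|\psi\|$. If this number is positive, the maximizers are the paths along which $\Phi(\gamma_1)=\Psi(\gamma_2)$, where $\Phi$ and $\Psi$ are the primitives of $\varphi^2/\|\varphi\|^2$ and $\psi^2/\|\psi\|^2$ that start at $0$.
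\end{lemma}

\begin{proof}
This is the Cauchy--Schwarz inequality and its case of equality. The set $\{\Phi(s)=\Psi(t)\}$ does contain a path crossing $S\times T$. It is itself a monotone curve, except that it contains a rectangle for each value that both functions take on an interval, and we go around two sides of each such rectangle.
\end{proof}

\section{Optimal Matching for Scalar Functions and Convex Arcs}

Call a curve with SRVF $q$ {\it tame} if almost every point of $I$ has a neighborhood on which
$$q=\rho\,(e_0+\kappa e_1)\quad\text{a.e.}$$
Here $e_0$ is a unit vector, $e_1$ is orthogonal to $e_0$ (and may be zero), $\kappa$ is a bounded monotone function, and $\rho$ is a real-valued function whose sign is unrestricted. In words, the tangent line turns monotonically in a plane. Every absolutely continuous function $I\to\reals$ is tame. So are PL curves, piecewise convex plane curves, and regular real analytic plane curves.

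\begin{thm}\label{exist}
If $f_1$ is tame and $f_2$ is any absolutely continuous curve, then $f_1$ and $f_2$ have an optimal matching. In particular, for $N=1$ an optimal matching always exists.
\end{thm}

\begin{proof}
Let $\gamma:I\to I\times I$ be a matching that maximizes $E^+$, and put $p_i=q_i*\gamma_i$. If $\lambda$ is a path, then $p_i*\lambda_i=q_i*(\gamma_i\circ\lambda_i)$. So for the pair $(p_1,p_2)$, the diagonal has the largest relaxed value among paths crossing any square $[\alpha,\beta]^2$. Write
$$g(\alpha,\beta)=\int_\alpha^\beta(p_1\cdot p_2)^+,\qquad Z=\{u:p_1(u)\cdot p_2(u)<0\},$$
and let $O$ be the union of the open intervals $(\alpha,\beta)$ with $g(\alpha,\beta)=0$. We will show that $Z\setminus O$ has measure zero.

This is enough. Let $\lambda$ follow the diagonal outside $O$, and go around two sides of the square $J\times J$ for each component $J$ of $O$, with $\lambda_1+\lambda_2=2u$ throughout. Then $\lambda$ is a Lipschitz path, and the matching $(\gamma_1\circ\lambda_1,\gamma_2\circ\lambda_2)$ has value $\int_{I\setminus O}p_1\cdot p_2=g(0,1)=\max E^+$.

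{\bf Step 1: Localization.} Since $\gamma_1'>0$ a.e.\ on $Z$, the preimage under $\gamma_1$ of a null set meets $Z$ in a null set. So almost all of $Z$ is covered by countably many intervals on which $p_1=\rho e$, where $\rho\in L^2$, $e=e_0+\kappa e_1$, and $\kappa$ is bounded and monotone. The function $e$ is continuous outside a countable set, and we may replace $(\rho,e)$ by $(-\rho,-e)$. Hence $Z$ is, up to a null set, a countable union of sets of the form
$$Y=\{u\in T:\ \rho(u)>0\text{ and }e(u')\cdot p_2(u)\leq-c|p_2(u)|<0\text{ for all }u'\in T\},$$
where $T$ is an interval and $c>0$. Fix one such $Y$. Choose $C\geq c$ with $|e|\leq C$ on $T$.

Write $\|h\|_A$ for the $L^2$ norm of $h$ on $A\cap T$. Call $u\in Y$ {\it $k$-good} if, for both $h=\rho$ and $h=|p_2|$,
\begin{equation}\label{good}
\|h\|_{[u+r,u+2r]\setminus Y}\leq\frac{c}{4C}\,\|h\|_{[u+r/2,u+r]\cap Y}\qquad\text{whenever }0<|r|\leq1/k.
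\end{equation}
(For $r<0$ the endpoints are read in the other order.) By Lebesgue's differentiation theorem, at almost every $u\in Y$ the square of the first norm is $o(|r|)$, while the square of the second is asymptotic to $h(u)^2|r|/2>0$. So almost every point of $Y$ is $k$-good for some $k$. All but countably many $k$-good points are limits of $k$-good points from both sides. It therefore suffices to prove that $g(\alpha,\beta)=0$ when $\alpha<\beta$ are $k$-good and $L=\beta-\alpha\leq1/k$.

{\bf Step 2: Three competitors.} The set $D=\{u\in[\alpha,\beta]:p_1(u)\cdot p_2(u)>0\}$ is disjoint from $Y$. Divide it into three parts. Put $u$ in $D_1$ if $\rho(u)>0$ and $u'\mapsto e(u')\cdot p_2(u)$ is nondecreasing. Put the other points with $\rho(u)>0$ in $D_2$; for them this function is nonincreasing. Put the points with $\rho(u)<0$ in $D_3$. We claim that
\begin{equation}\label{quarter}
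g(\alpha,\beta)\geq4\int_{D_i}p_1\cdot p_2\qquad(i=1,2,3).
\end{equation}
Adding these gives $3g(\alpha,\beta)\geq4g(\alpha,\beta)$, which finishes the proof.

Let $T_j=[\beta-2^{-j}L,\ \beta-2^{-j-1}L]$ for $j\geq0$. Put $\psi=e\cdot p_2$ on $D_1$, and $\psi=0$ elsewhere. For $u\in D_1\cap T_j$ and $u'\in Y\cap T_{j+1}$ we have $p_1(u')\cdot p_2(u)\geq\rho(u')\psi(u)$. By Lemma \ref{pair} and (\ref{good}) at $\beta$, some path crossing $T_{j+1}\times T_j$ has relaxed value at least
$$\|\rho\|_{T_{j+1}\cap Y}\|\psi\|_{T_j}\geq4\|\rho\|_{T_j\setminus Y}\|\psi\|_{T_j}\geq4\int_{D_1\cap T_j}p_1\cdot p_2 .$$
After an initial horizontal segment, these paths join up to cross $[\alpha,\beta]^2$. This proves (\ref{quarter}) for $i=1$. The case $i=2$ is the mirror image, using intervals that shrink toward $\alpha$.

For $u\in D_3\cap T_j$ and $u'\in Y\cap T_{j+1}$, the definition of $Y$ gives $p_1(u)\cdot p_2(u')\geq c|\rho(u)||p_2(u')|$. So some path crossing $T_j\times T_{j+1}$ has relaxed value at least
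$$c\|\rho\|_{D_3\cap T_j}\|p_2\|_{T_{j+1}\cap Y}\geq4C\|\rho\|_{D_3\cap T_j}\|p_2\|_{T_j\setminus Y}\geq4\int_{D_3\cap T_j}p_1\cdot p_2 .$$
Joining these paths after an initial vertical segment proves (\ref{quarter}) for $i=3$.
\end{proof}

\section{Preliminaries on Piecewise Linear Curves}

Now let $f_1$ and $f_2$ be PL, with breakpoints $0=s_0<\dots<s_m=1$ and $0=t_0<\dots<t_n=1$. As in \cite{LRK}, the points $(s_i,t_j)$ are the {\it vertices}, the rectangles $G_{ij}=[s_{i-1},s_i]\times[t_{j-1},t_j]$ are the {\it blocks}, and the {\it weight} $W_{ij}$ is the constant value of $q_1(s)\cdot q_2(t)$ inside $G_{ij}$. Forming the weights takes $O(mnN)$ operations. A block is {\it positive} if its weight is. Its left and bottom edges are {\it incoming}, and the other two are {\it outgoing}. We write $z\leq p$ if this inequality holds in both coordinates.

A {\it P-segment} \cite{LRK} is a path between two vertices that meets no other vertex and begins and ends in positive blocks. It is straight with finite positive slope in each positive block, and horizontal or vertical in the other blocks. If it has slope $H$ in a positive block of weight $w$, and the next positive block on it has weight $w'$, then its slope there is $(w'/w)^2H$ if the two blocks share a row, and $(w/w')^2H$ if they share a column.

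Let $V(p)$ be the largest relaxed value of a path from $(0,0)$ to $p$. It is nondecreasing in each coordinate and vanishes on the axes. For $p\in G_{ij}$, Lemma \ref{pair} gives
\begin{equation}\label{dp}
V(p)=\max_z\Big(V(z)+W_{ij}^+\sqrt{(p_1-z_1)(p_2-z_2)}\Big),
\end{equation}
where $z\leq p$ ranges over the incoming edges.

{\bf Definition of {\it profile}:} Let $y$ denote the distance along an edge from its lower or left endpoint. A profile is a continuous function on the edge with the following properties.
\begin{enumerate}
\item The edge is divided into finitely many intervals, called {\it windows}. On each the function has the form $c+\sqrt{A(y+B)}$ with $A>0$ and $B\geq0$, except that it may be constant on the first one.
\item At each breakpoint, the left derivative is at most the right derivative.
\end{enumerate}

In a positive block $G_{ij}$ of weight $w$ we use the coordinates $x=w^2(s-s_{i-1})$ and $y=t-t_{j-1}$. The block becomes a rectangle $R=[0,a]\times[0,b]$. The segment from $z$ to $p$ has value $\ell(p-z)$, where $\ell(x,y)=\sqrt{xy}$. For $z,z'\geq0$,
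\begin{equation}\label{triangle}
\ell(z+z')\geq\ell(z)+\ell(z'),
\end{equation}
with equality exactly when $z$ and $z'$ are linearly dependent.

{\bf Definition of {\it source}:} A source $\sigma$ is a point $P_\sigma$ of the plane together with a number $c_\sigma$. For $p\geq P_\sigma$ put $F_\sigma(p)=c_\sigma+\ell(p-P_\sigma)$. For $p\neq P_\sigma$ let $h_\sigma(p)\in[0,\infty]$ be the slope of $p-P_\sigma$. When $0<h_\sigma<\infty$,
\begin{equation}\label{grad}
\nabla F_\sigma=\tfrac12\big(h_\sigma^{1/2},\,h_\sigma^{-1/2}\big).
\end{equation}

{\bf Definition of {\it junction}:} Let $(\sigma,\tau)$ be an ordered pair of sources, and let $z\geq P_\sigma,P_\tau$ be a point different from both. Suppose that $F_\sigma(z)=F_\tau(z)$, and put $h=h_\sigma(z)$ and $h'=h_\tau(z)$.
\begin{enumerate}
\item If $0<h=h'<\infty$, the junction from $z$ is the half-line from $z$ with this slope. We call it a {\it ray}.
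\item If $h<h'$, the junction from $z$ is the set of points $p\geq z$ such that $F_\sigma(p)=F_\tau(p)$ and either $p=z$ or $p-z$ has slope in $[h,h']$. We call it a {\it shock}.
\end{enumerate}
We also allow a ray to start at the point of one of its two sources, with its slope given by the other. Along any ray $F_\sigma=F_\tau$, and $h_\sigma=h_\tau$ is constant.

\begin{lemma}\label{shock}
A shock is an unbounded continuous curve along which both coordinates strictly increase. Along it $h_\sigma$ strictly increases, $h_\tau$ strictly decreases, and $h_\sigma<h_\tau$. The shock from any of its points is the remainder of the curve.
\end{lemma}

\begin{proof}
Consider the wedge with apex $z$ and sides of slopes $h$ and $h'$. By (\ref{triangle}), apart from the apex we have $F_\sigma<F_\tau$ on the side of slope $h$, and $F_\tau<F_\sigma$ on the side of slope $h'$. If $p$ is interior to the wedge and $p-z$ has slope $\eta$, then
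\begin{equation}\label{nest}
h<h_\sigma(p)<\eta<h_\tau(p)<h',
\end{equation}
because $p-P_\sigma=(z-P_\sigma)+(p-z)$, and likewise for $\tau$. By (\ref{grad}), $F_\tau-F_\sigma$ is strictly increasing in the direction $(1,-1)$ inside the wedge. So it has exactly one zero on each cross-section $x+y=\lambda$. This zero is interior, and by uniqueness it depends continuously on $\lambda$. By (\ref{nest}), the wedge at such a zero $p$ lies in the wedge at $z$, so the shock from $p$ is the remainder of the curve. Applying (\ref{nest}) with $z$ replaced by any point of the curve gives the other assertions.
\end{proof}

\begin{lemma}\label{compute}
The intersection of a junction with a horizontal or vertical line can be found in $O(1)$ operations. A junction of $(\sigma,\tau)$ and a junction of $(\tau,\upsilon)$, not both rays, have at most one common point, and it can be found in $O(1)$ operations.
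\end{lemma}

\begin{proof}
The function $h_\tau$ is nonincreasing along the first junction and nondecreasing along the second, and strictly monotone along at least one. So there is at most one common point.

Apart from its starting point, which we test separately, each point of a junction involving $\tau$ can be written as $P_\tau+r(1/k,k)$ with $r,k>0$. There $F_\tau=c_\tau+r$ and $h_\tau=k^2$. On a ray, $k$ is constant. On a shock between $\tau$ and $\sigma$, put $(\xi,\eta)=P_\sigma-P_\tau$ and $\delta=c_\sigma-c_\tau$. Squaring the equation $r-\delta=\ell(p-P_\sigma)$ gives
$$r\,(\xi k+\eta/k-2\delta)=\xi\eta-\delta^2 .$$
The right side is nonzero, since $k$ varies along the shock and $(\xi,\eta,\delta)\neq0$. Thus $1/r$ is a linear combination of $k$, $1/k$ and $1$, whose coefficients determine $\sigma$.

Each intersection problem is now an equation of degree at most two in $k$, and its roots can be tested against the definition of a junction. The equation is not an identity when a shock is intersected with a horizontal or vertical line, by Lemma \ref{shock}. For two shocks it is an identity only if $\sigma=\upsilon$. In that case there is no common point, since at such a point $h_\sigma<h_\tau<h_\upsilon$.
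\end{proof}

\section{Statement and Proof of Main Theorem}

\begin{thm}\label{main}
Let $f_1$ and $f_2$ be PL curves in $\reals^N$ with $m$ and $n$ pieces.
\begin{enumerate}
\item On every edge of the grid, $V$ is a profile.
\item The windows on the outgoing edges of a block arise from those on its incoming edges by creating at most two, deleting some, and carrying the others across. Thus at most $2mn+m+n$ windows are created in the whole grid.
\item Each vertex $(s_i,t_j)$ with $W_{ij}>0$ can be assigned one slope $H_{ij}$ so that the following rule holds. Start at any vertex $p$. At a vertex with $W_{ij}>0$, go backward along the P-segment with final slope $H_{ij}$. At any other vertex, go left or down along one edge to a vertex with the same value of $V$. This traces a path from $(0,0)$ to $p$ with $E=V(p)$. For $p=(1,1)$ it is an optimal matching.
\item Given the weights, all the values $V(s_i,t_j)$ and slopes $H_{ij}$ can be computed in $O(mn\log(m+n))$ operations and $O(mn)$ space. Each path in (3) then takes $O(m+n)$ operations.
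\end{enumerate}
\end{thm}

\begin{proof}[Proof of (1), (2) and (3)]
Each of the $m+n$ edges on the axes carries a single constant window. We go through the blocks row by row, assuming that $V$ is a profile on the incoming edges.

If $W_{ij}\leq0$, then (\ref{dp}) gives
\begin{equation}\label{zero}
V(s_i,t)=\max\{V(s_{i-1},t),\,V(s_i,t_{j-1})\}\qquad(t_{j-1}\leq t\leq t_j).
\end{equation}
So the right profile is the left profile with an initial interval (possibly a point, possibly the whole edge) replaced by a constant window. The top profile arises from the bottom one in the same way. This proves (1) and (2) for such a block.

Now let the block be positive, of weight $w$, and use the coordinates of Section 4.

{\bf The initial list.} On a window of the left edge, $c+\sqrt{A(y+B)}$ is the restriction of $F_\sigma$, where $P_\sigma=(-A,-B)$ and $c_\sigma=c$. On the bottom edge the same holds with $P_\sigma=(-w^2B,-A/w^2)$. List the windows from $(0,b)$ down to the origin, and then out to $(a,0)$. Suppose $\sigma$ and $\tau$ are consecutive sources on the same edge. By (\ref{grad}) and the definition of a profile, $0<h_\sigma\leq h_\tau<\infty$ at their common breakpoint. So a junction starts there.

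It remains to treat the origin and the constant windows. Let $h_-$ be the slope at the origin of the source of the lowest window on the left edge, with $h_-=\infty$ if this window is constant. Define $h_+$ in the same way for the bottom edge, with $h_+=0$ for a constant window. For nonconstant windows, $h_-<\infty$ and $h_+>0$.

{\bf Case 1:} $h_->h_+$. Let $o$ be the source at the origin with $c_o=V(0)$. Its window consists of the origin together with the constant windows, if there are any. If the lowest left window is not constant, separate it from $o$ by the ray of slope $h_-$ from the origin. If the first bottom window is not constant, use the ray of slope $h_+$ in the same way.

{\bf Case 2:} $h_-\leq h_+$. If neither of the two windows is constant, a junction between them starts at the origin. If the left one is constant, then $h_+=\infty$. The source $\tau$ of the first bottom window then lies on the $y$-axis, so $F_\tau=V(0)$ on the left edge, and we add the constant window to the window of $\tau$. A constant bottom window is treated symmetrically.

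In both cases, suppose a constant window ends at a breakpoint. Its new source has slope $\infty$ there on the left edge, and slope $0$ on the bottom edge. So a shock starts at that breakpoint. We now have a list of windows with sources $P_\tau\leq0$, separated by junctions, and $V=F_\tau$ on the window of $\tau$.

{\bf The sweep.} For $0\leq\lambda\leq a+b$, let the {\it front} at time $\lambda$ be the polygonal line from $(0,b)$ to $(a,0)$ formed by
\begin{itemize}
\item the points of the incoming edges with $x+y\geq\lambda$,
\item the points of $R$ with $x+y=\lambda$, and
\item the points of the outgoing edges with $x+y\leq\lambda$.
\end{itemize}
It moves from the incoming edges to the outgoing ones. Each junction in the list meets the front in exactly one point, which moves continuously. These points divide the front into windows.

Suppose the two junctions of a window meet at a point $p\in R$. Let $\tau$ be the source of this window, and let $\sigma$ and $\upsilon$ be its neighbors. We delete the window and start a junction of $(\sigma,\upsilon)$ at $p$. To see that this is possible, note that $F_\sigma=F_\tau=F_\upsilon$ and $h_\sigma\leq h_\tau\leq h_\upsilon$ at $p$. Two rays bounding one window lie on different half-lines from $P_\tau$, so they do not meet at any time $\lambda>0$. (The common start of the two rays of $o$ is not counted as a meeting.) Hence one of the two junctions is a shock, $h_\sigma(p)<h_\upsilon(p)$, and the new junction is a shock as well. Simultaneous meetings are handled one at a time. Each shortens the list, so there are finitely many.

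\begin{lemma}\label{verify}
At every time, $V=F_\tau$ on the window of $\tau$. If $p$ is a point of this window with $x,y>0$, and $z$ is the point where the segment from $P_\tau$ to $p$ enters $R$, then $V(p)=V(z)+\ell(p-z)$.
\end{lemma}

\begin{proof}
The regions swept by the windows are finitely many closed sets that cover $R$. They meet only at points of junctions, where the corresponding functions $F_\tau$ agree. So these functions define a continuous function $U$ on $R$, equal to $V$ on the incoming edges.

Let $z\leq p$ with $z$ on an incoming edge. By (\ref{triangle}), each function $F_\tau-\ell(\,\cdot-z)$ is nondecreasing along the segment from $z$ to $p$. A continuous function that agrees at each point with one of finitely many continuous nondecreasing functions is nondecreasing. Therefore $U(p)\geq V(z)+\ell(p-z)$, and (\ref{dp}) gives $U\geq V$.

For the converse, let $p$ and $z$ be as in the statement. If $\tau=o$, then $z=0$. Otherwise, $h_\tau$ is nonincreasing along each front. By Lemma \ref{shock}, its value at the first end of the window does not increase with time, and its value at the second end does not decrease. So $h_\tau(p)$ lies between the values of $h_\tau$ at the ends of the initial window, which means that $z$ belongs to that window. In both cases $V(z)=F_\tau(z)$, and so
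$$V(p)\geq V(z)+\ell(p-z)=F_\tau(p)=U(p).$$
This proves the lemma.
\end{proof}

At the end of the sweep, cut the list at $(a,b)$. Either one window is split in two, or one junction is dropped. On the right edge, $F_\tau$ has the form required of a profile, with $(A,B)=(a,0)-P_\tau$; the top edge is similar. The condition at the breakpoints follows from $h_\sigma\leq h_\tau$ and (\ref{grad}). The only windows created are that of $o$ and the one made by the cut. This proves (1) and (2).

For (3), choose a window containing the corner $(a,b)$. Let $H_{ij}$ be the slope, in the coordinates $(s,t)$, of the line from its source to the corner. By Lemma \ref{verify}, going back along this line to the incoming edges lowers $V$ by exactly the value of the segment traversed. We show that this remains true as the P-segment is continued backward.

Suppose such a segment, of slope $H$ in a block of weight $w$, leads back to a point $z$. If $z$ is a vertex, it is the lower left corner, and the P-segment is complete. Otherwise suppose that $z$ is interior to the left edge; the bottom edge is symmetric. The point $z$ gives an interior maximum in (\ref{dp}). The left derivative of the profile is at most its right derivative, so at such a maximum the two are equal, and
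$$\partial_tV(z)=\frac{w}{2\sqrt H}>0 .$$
If the block to the left of $z$ is not positive, then by (\ref{zero}) its left and right profiles agree near the height of $z$. So we may cross it horizontally without changing $V$ or $\partial_tV$. Since $V=0$ on the axis, we eventually reach the right edge of a positive block, of weight $w'$ say. The source of a window containing the point reached supplies, by Lemma \ref{verify}, the next segment. By (\ref{grad}), its slope $H'$ satisfies $w'/(2\sqrt{H'})=w/(2\sqrt H)$. This is the rule for P-segments.

If $W_{ij}\leq0$, then (\ref{zero}) shows that $(s_i,t_j)$ has a left or lower neighbor with the same value of $V$. This is also clear for vertices on the axes. So the rule in (3) produces a path with $E^+=V(p)$. This path is horizontal or vertical in all blocks that are not positive, so $E=E^+$. It has $O(m+n)$ straight pieces, each found in $O(1)$ operations.
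\end{proof}

\begin{remark}
The interval of slopes $[h_+,h_-]$ in Case 1 corresponds to the interval allowed by the main theorem of \cite{LRK} for the next P-segment at a vertex. We follow all these slopes together as one window, and discard each of them as soon as it ceases to be optimal.
\end{remark}

\section{Algorithm for Producing an Optimal Matching of PL Curves}

We now prove part (4) of Theorem \ref{main}. A window may cross many blocks, so we cannot afford to visit it in each of them. The algorithm carries out the construction of Section 5 while moving whole lists at once.

{\bf Coordinates.} On a vertical edge we store the source of $c+\sqrt{A(y+B)}$ as the point $(-A,-B)$, and on a horizontal edge as $(-B,-A)$. The passage between the coordinates of an edge and those of an adjacent positive block is a map
\begin{equation}\label{map}
(x,y)\mapsto(\mu x+\alpha,\ y/\mu+\beta),\qquad\mu>0,
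\end{equation}
which is the same for all windows on that edge. These maps form a group. They preserve $\ell(p-z)$ and the order of slopes, so they carry junctions to junctions. By Lemma \ref{shock}, the junction that starts at a breakpoint between two nonconstant windows is the continuation of the one that produced this breakpoint. Hence a junction is recorded only once, by its two sources and its starting point. Breakpoints are computed from it when they are needed, by Lemma \ref{compute}.

The {\it event} of a window is the common point of its two junctions, if it has two junctions, they are not both rays, and they have a common point. An event is computed when the window acquires a new junction, and discarded when the window loses one. In between it is only transported by the maps (\ref{map}).

{\bf Trees.} The nonconstant windows of an edge are stored in order in a balanced tree. This supports searching, insertion, deletion, splitting and concatenation in logarithmic time \cite{Tarjan}. A constant window is stored separately, with its endpoint. Each node holds the source, junctions and event of its window. A map (\ref{map}) is applied to a whole tree by leaving it as a tag at the root. Tags are composed and passed to the children whenever a node is visited.

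Each event waiting in a tree is marked as {\it watching $x$} or {\it watching $y$}. Every node also stores, for its subtree, the least $x$-coordinate of an event watching $x$ and the least $y$-coordinate of an event watching $y$. The maps (\ref{map}) act on the two coordinates separately and increasingly, so a tag updates these minima in constant time. There are $O(mn)$ windows, so every tree operation costs $O(\log(m+n))$.

For a block that is not positive, apply (\ref{zero}) and its analogue for the top edge. In each incoming tree, find by binary search where the profile reaches the new constant, split there, and discard the initial part. For a positive block, proceed as follows.
\begin{enumerate}
\item Transform both incoming trees to the coordinates of $R$ and concatenate them. Make the changes prescribed by Case 1 or Case 2. This starts $O(1)$ junctions and gives $O(1)$ new events, which watch $x$.
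\item While some event watching $x$ has $x\leq a$, make it watch $y$.
\item While some event watching $y$ has $y\leq b$, remove its mark and put it in a priority queue ordered by $x+y$.
\item While the queue is not empty, take its first event, delete that window, and start the new shock. Replace the events of the two neighbors, removing the old ones from the queue if necessary. A new event goes in the queue if it lies in $R$, and otherwise watches $x$.
\item The windows are now in order on the outgoing edges. Locate $(a,b)$ by binary search, record $V(s_i,t_j)$ and $H_{ij}$, split the tree, and transform the two parts to edge coordinates.
\end{enumerate}

Step (4) is exactly the sweep of Section 5, provided that after step (3) the queue contains precisely the events that lie in $R$. We check this by induction over the blocks.

First, every event present satisfies $x,y\geq0$. Indeed, a new event lies on a junction that has just been started in $R$. An event that survives step (4) is outside $R$, so it lies beyond the points where its junctions leave $R$. This puts it in the positive quadrant of the next positive block that its window enters.

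Second, every event watching $y$ satisfies $x\leq a$. This is true when it starts to watch $y$. If it survives the block, it has $x\leq a$ and $y>b$, so both of its junctions leave through the top edge. Its window stays in the same column while it crosses blocks that are not positive. The inequality $x\leq a$ says that the event is not to the right of this column, so it still holds in the next positive block.

Thus every event put in the queue in step (3) lies in $R$. Every event left out has $x>a$ or $y>b$. This proves that the algorithm is correct.

By part (2) of the theorem, there are $O(mn)$ deletions. Each block and each deletion creates $O(1)$ events. Each event changes its watched coordinate at most once and enters the queue at most once. So there are $O(mn)$ tree and queue operations in all, and the total cost is $O(mn\log(m+n))$. Since windows are moved and not copied, the space used is $O(mn)$. This completes the proof of Theorem \ref{main}.\qed

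\begin{remark}
Only the weight matrix was used. So the same bound holds for the other elastic metrics, whose matching problem has the same form with different weights \cite{BCKKNP}.
\end{remark}

\section{A Lower Bound}

It is natural to ask whether $O(mn)$ operations would suffice. For the table of values at the vertices, they do not. We work with algebraic computation trees, which allow arithmetic, square roots and comparisons; the algorithm above is of this kind. Ben-Or \cite{BenOr} proved that such a tree, if it decides membership in a subset of $\reals^D$ with $M$ connected components, has depth at least $c_1\log M-c_2D$, where $c_1,c_2>0$ are absolute constants.

\begin{thm}\label{lower}
For every large $n$ there is an $n\times n$ grid such that any algebraic computation tree that computes all the values $V(s_i,t_j)$ from the weights has depth $\Omega(n^2\log n)$.
\end{thm}

Every $n\times n$ matrix is the weight matrix of two regular PL curves in $\reals^{n+1}$. For the values of $q_1$ take the first $n$ basis vectors, and for those of $q_2$ take the columns of the matrix with a $1$ appended.

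\begin{proof}
By adding gridlines, we may assume that $n=10k$. Put
$$\epsilon=\frac1{25k},\qquad\theta=\frac1{100k^3},\qquad\delta=\frac\theta{10}.$$
Rescale the square to $[0,5k]^2$, which multiplies $V$ by a constant. In both directions, draw gridlines at $i$ and $i-\delta$ for $i=1,\dots,5k$.

We construct weights from $k^2$ inputs $\xi_{d,i}\in[0,k+1]$, where $1\leq d\leq k$ and $k<i\leq2k$. For $0\leq i\leq k$ set $\xi_{d,i}=i$. Define
$$X_{d,i}=i(1+\theta\xi_{d,i}),\qquad\alpha_{d,i}=X_{d,i}-X_{d,i-1}.$$
Then $0\leq X_{d,i}-i\leq\epsilon$, and so $|\alpha_{d,i}-1|\leq\epsilon$. Let $z_d=(3d,\,3k-3d)$. The $d$-th {\it strip} is the union of the unit squares
$$z_d+[i-1,i]\times[j-1,j],\qquad1\leq i,j\leq2k,\quad|i-j|\leq1.$$
The blocks in such a square get weight $\sqrt{\alpha_{d,i}}$, except for the {\it obstacles} $z_d+[j-\delta,j]^2$, $1\leq j\leq k$. The obstacles, and all blocks outside the strips, get weight $0$.

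Fix $d$ and $i>k$. Put $p=z_d+(i,i)$ and $L=\sqrt{iX_{d,i}}\geq i$. We compare $V(p)$ with $L$.

All the strips lie in the half-plane $s+t\geq3k$, and the values of $s-t$ on different strips differ by at least $2$. Suppose a path to $p$ meets another strip. Within this half-plane $s+t$ increases by $2i$ along the path, and at least $2$ of this increase occurs outside the strips. Since $\sqrt{\gamma_1'\gamma_2'}\leq(\gamma_1'+\gamma_2')/2$, its value is at most $(1+\epsilon)(i-1)<L$.

For the remaining paths, use coordinates $(X,Y)$ on the square $z_d+[0,2k]^2$. Here $Y$ is the height above $z_d$, and $X$ is the PL function of $s$ with $X(3d+j)=X_{d,j}$. The value of the path is at most $\int\sqrt{X'Y'}$, taken over its part in this square, and this is at most $L$. The value equals $L$ only if this part is the straight segment from $z_d$ to $p$ in the coordinates $(X,Y)$, and avoids the interiors of the obstacles. That segment does stay in the strip, since along it $s-t$ is within $2\epsilon$ of its value at $z_d$. So $V(p)<L$ if and only if the segment meets the interior of an obstacle.

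On the segment, $X/Y=1+\theta\xi_{d,i}$. On the interior of the $j$-th obstacle, $X/Y$ ranges over the interval
$$\Big(\frac{X_{d,j}-\alpha_{d,j}\delta}{j},\ \frac{X_{d,j}}{j-\delta}\Big).$$
This interval contains $1+\theta j$, lies within $2\delta$ of it, and does not depend on $d$ or on the inputs. Hence there are disjoint open intervals $S_j$, with $j\in S_j\subset[j-\frac15,j+\frac15]$, such that $V(p)<L$ exactly when $\xi_{d,i}\in S_1\cup\dots\cup S_k$.

Given a tree that computes the table of values, $O(k^2)$ further operations check the range of the inputs, build the weights, and test all $k^2$ inequalities $V(p)<L$. This decides membership in $(S_1\cup\dots\cup S_k)^{k^2}$, which has $k^{k^2}$ components. Ben-Or's theorem gives the result.
\end{proof}

\section{Examples}

We finish by showing that smoothness cannot replace tameness in Theorem \ref{exist}. As in \cite{Bruveris}, the idea is to force the path through a Cantor set of positive measure on which the integrand is negative. In the example there both curves are merely Lipschitz, whereas here one of them is smooth.

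\begin{thm}\label{examples}
In each of the following cases there is a Lipschitz curve $f_2$ such that $f_1$ and $f_2$ have no optimal matching.
\begin{enumerate}
\item $f_1$ is a suitable regular $C^\infty$ curve in $\reals^2$.
\item $f_1$ is any regular $C^3$ curve for which $f_1',f_1'',f_1'''$ are linearly independent at some point.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{relax}, an optimal matching must maximize $E^+$ and satisfy $E=E^+$. We construct $q_2$ so that this is impossible. In both cases $q_1$ and $q_2$ are bounded and nowhere zero. So $f_2$ is Lipschitz, and no pair of elements of $[q_1]$ and $[q_2]$ realizes the distance.

(1) Let $K\subset I$ be compact and nowhere dense, with positive measure. Let $\varphi\geq0$ be a $C^\infty$ function that vanishes exactly on $K$. Put $q_1=(1,\varphi)$ and $q_2=(-\mathbf 1_K,\varphi)$. Then $(q_1(s)\cdot q_2(t))^+=\varphi(s)\varphi(t)$. The primitive of $\varphi^2$ is strictly increasing, so by Lemma \ref{pair} the diagonal is the only maximizer of $E^+$. On the diagonal, $E=E^+-|K|$.

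(2) The vectors $q_1,q_1',q_1''$ are independent at some interior point $s^*$. Choose vectors $\nu_0,\nu_1,\nu_2$ so that $q_1(s)\cdot\nu_k$ agrees with $(s-s^*)^k$ to second order at $s^*$. On a small closed interval $T$ around $s^*$ we have $q_1\cdot\nu_0>0$, and the plane curve $(q_1\cdot\nu_1,\,q_1\cdot\nu_2)/(q_1\cdot\nu_0)$ is a strictly convex arc. Taking chords of this arc, we obtain for each open interval $J\subset T$ a unit vector $v_J$ such that $q_1\cdot v_J$ is positive on $J$ and negative on $T\setminus\overline J$.

Choose $[a,b]$ in the interior of $T$, and put $v=-v_{(a,b)}$. Let $K\subset[a,b]$ be compact and nowhere dense, with positive measure and with $a,b\in K$. We call the components $J$ of $[a,b]\setminus K$ the gaps. For a small $\delta>0$, define
$$\varphi=\begin{cases}(q_1\cdot v)^+&\text{outside }[a,b]\\ \delta\,q_1\cdot v_J&\text{on a gap }J\\0&\text{on }K,\end{cases}
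\qquad\qquad
q_2=\begin{cases}\psi\,v&\text{outside }[a,b]\\ \delta\,\psi\,v_J&\text{on a gap }J\\-\delta\,\nu_0&\text{on }K.\end{cases}$$
Here $\psi=\varphi$ on $[a,b]$, while on $[0,a)$ and $(b,1]$ the function $\psi$ takes the positive constant values for which
$$A:=\int_0^a\varphi^2=\int_0^a\psi^2,\qquad B:=\int_b^1\varphi^2=\int_b^1\psi^2 .$$
Note that $A$ and $B$ do not depend on $\delta$. By construction,
\begin{equation}\label{calib}
(q_1(s)\cdot q_2(t))^+\leq\varphi(s)\psi(t)\qquad\text{if }s\in T\text{ or }t\notin[a,b].
\end{equation}

Let $\Phi$ and $\Psi$ be as in Lemma \ref{pair}. They agree on $[a,b]$, and $\Phi$ is strictly increasing on $T$. So every matching with $\Phi(\gamma_1)=\Psi(\gamma_2)$ contains the diagonal of $[a,b]^2$. Equality holds in (\ref{calib}) along such a matching, and its relaxed value is $\|\varphi\|^2\geq A+B$.

Now suppose a matching passes through a point $(s,t)$ with $s\notin T$ and $t\in[a,b]$. Put $A'=\int_0^s((q_1\cdot v)^+)^2$. Then $|A'-A|$ is bounded below by a positive constant independent of $\delta$. The part of the matching with $\gamma_2\in[a,b]$ contributes $O(\delta)$ to $E^+$. By Lemma \ref{pair}, the rest contributes at most
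$$\sqrt{A'A}+\sqrt{(A+B-A')B}\leq A+B-\eta,$$
with $\eta>0$ independent of $\delta$. So for small $\delta$ this matching does not maximize $E^+$.

Hence (\ref{calib}) holds along every maximizer of $E^+$. By Lemma \ref{pair}, every maximizer satisfies $\Phi(\gamma_1)=\Psi(\gamma_2)$, and so contains the diagonal of $[a,b]^2$. It follows that $E\leq E^+-\delta\int_Kq_1\cdot\nu_0<E^+$ on every maximizer.
\end{proof}

\begin{corollary}\label{analytic}
A regular real analytic curve in $\reals^N$ has an optimal matching with every absolutely continuous curve if and only if it lies in a plane.
\end{corollary}

\begin{proof}
If the curve lies in a plane it is tame, and Theorem \ref{exist} applies. If it does not, then by analyticity its first three derivatives are independent somewhere, and Theorem \ref{examples} applies.
\end{proof}

For example, an arc of a circle can be optimally matched with every curve, while no arc of a helix has this property.

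\end{document}
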